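# A short proof of the horoball theorem for horocycles in ℤ-covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farre, Landesberg and Minsky proved that on ℤ-covers of closed hyperbolic surfaces built from minimal weakly mixing interval exchanges, every horocycle orbit is dense or has a uniform horoball as its closure. We give a short proof. It applies Arzelà–Ascoli to one monotone sequence of Lipschitz functions, and uses neither proximality nor chain proximality. We also derive their non-rigidity theorem from a single Fenchel–Nielsen twist.

## 1. Statements and previous work

Let $\Sigma$ be a connected $\mathbb Z$-cover of a closed oriented hyperbolic surface $\Sigma_0$, and let $D$ generate the deck group. Put $G=\mathrm{PSL}_2(\mathbb R)$ and $X=T^1\Sigma=G/\Gamma$. We give $X$ the Sasaki metric, which comes from a right-invariant metric on $G$. The matrices
$$
n_p=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad 
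a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad 
u_r=\begin{pmatrix}1&r\\0&1\end{pmatrix}
$$
form subgroups $N,A,U$. They act on $X$ as the stable horocycle flow, the geodesic flow and the unstable horocycle flow.

A *ruler* of period $c>0$ is a 1-Lipschitz function $\tau:\Sigma\to\mathbb R$ with $\tau\circ D=\tau+c$. We also regard it as a function on $X$. Define
$$
\beta(x)=\lim_{t\to\infty}\big(\tau(a_tx)-t\big),\qquad 
\bar\beta(x)=\lim_{t\to\infty}\big(-\tau(a_tx)-t\big),
$$
with values in $[-\infty,\infty)$. The *uniform horoballs* through $x$ are
$$
\mathcal H_+(x)=\{\beta\ge\beta(x)\},\qquad \mathcal H_-(x)=\{\bar\beta\ge\bar\beta(x)\}.
$$

The main theorem of [FLM1] is the following. The surfaces in its hypothesis are described in §3.

**Theorem 1** ([FLM1, Theorem 1.12]). *Let $(\Sigma,\tau)$ be constructed from a minimal weakly mixing interval exchange. Then for every $x\in X$,*
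$$
\overline{Nx}=\begin{cases}\mathcal H_+(x)&\text{if }\beta(x)>-\infty,\\ \mathcal H_-(x)&\text{if }\bar\beta(x)>-\infty,\\ X&\text{otherwise.}\end{cases}
$$

We prove it under a weaker hypothesis. For any ruler, set
$$
W=\{w\in X:\ \tau(a_tw)=t\text{ for all }t\in\mathbb R\},\qquad \sigma=D^{-1}a_c:X\to X .
$$
Since $\tau$ is proper, $W$ is compact. Clearly $\sigma W=W$. We call the geodesics of $\Sigma$ tangent to vectors of $W$ *leaves*.

**Theorem 2.** *The conclusion of Theorem 1 holds for every $\mathbb Z$-cover and ruler satisfying:*

$(*)$ *$W$ has at least two points, and no power $\sigma^m$, $m\ge1$, maps a nonempty proper clopen subset of $W$ into itself.*

From this we also obtain the companion result of [FLM1].

**Theorem 3** ([FLM1, Theorem 1.13]). *Let $S\to S_0$ be any connected $\mathbb Z$-cover of a closed orientable surface of genus at least 2. There are arbitrarily close pairs of hyperbolic metrics on $S_0$ such that, on $S$, no non-dense horocycle orbit closure for the first metric is homeomorphic to one for the second.*

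### Previous proofs

The proof of Theorem 1 in [FLM1, §§7–9] combines four ingredients:

- an analysis of recurrence semigroups through geometric limits of conjugates of $\Gamma$;
- an Auslander–Ellis type theorem on the existence of proximal points;
- the density of proximal cells in minimal weakly mixing systems;
- a Fubini argument for the ergodic system $\sigma\times\sigma$.

The sequel [FLM2] is the strongest result I know. It classifies horocycle orbit closures in all $\mathbb Z$-covers of closed hyperbolic surfaces. In particular it obtains horoballs when the minimizing lamination is weakly connected and does not cover a multicurve. In place of weak mixing it uses a theory of *chain proximality*, developed over two sections, together with estimates for the *slack* of paths.

The proof of Theorem 3 in [FLM1] also uses the existence of weakly mixing interval exchanges and two theorems of Calderon and Farre on the orthogeodesic foliation.

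### What is new

The contribution is the proofs. Condition $(*)$ is a dynamical counterpart of the hypothesis in [FLM2], and I claim no novelty for the statements.

The key step is Proposition 5. It shows directly that a closed $N$-invariant set which meets a finite level set of $\beta$ contains that level set. This replaces all the proximality arguments and reduces the study of the semigroup to a $2\times2$ determinant. The proof of Theorem 1 is complete at the end of §3. The proof of Theorem 3 in §4 needs neither interval exchanges nor the orthogeodesic foliation.

The objects $\beta,W,\sigma$ and the use of $NAU$ coordinates come from [FLM1], but no lemma of [FLM1] or [FLM2] is used. The monotonicity in Proposition 5 was suggested by convergence arguments for the Lax–Oleinik semigroup [Fa]. Besides textbook facts about surfaces, we use one classical theorem, on which both earlier proofs also rely.

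**Theorem** (Eberlein [Eb], Dal'bo [Da]). *Suppose the limit set of $\Gamma$ is the whole circle. If $Nx$ is not dense in $X$, then $d(x,a_tx)\ge t-C$ for some $C$ and all $t\ge0$.*

It applies because $\Gamma$ is a nontrivial normal subgroup of a cocompact lattice.

## 2. Proof of Theorem 2

### Preliminaries

Since $\tau$ is 1-Lipschitz, $t\mapsto\tau(a_tx)-t$ is nonincreasing. Hence $\beta$ is upper semicontinuous. It is $N$-invariant, and $\beta(a_sx)=\beta(x)+s$. For each fixed $t$,
$$
\tau(a_t\sigma^kx)-t=\tau(a_{t+kc}x)-(t+kc)\ \searrow\ \beta(x)\qquad(k\to\infty).
$$
As $\tau$ is proper, this gives:
$$
\text{if }\beta(x)=0,\text{ then }(\sigma^kx)_{k\ge0}\text{ is relatively compact and its limit points lie in }W. \tag{1}
$$
Since $D$ commutes with $G$,
$$
\sigma(n_p\,a_s\,u_r\,x)=n_{e^{-c}p}\,a_s\,u_{e^cr}\,\sigma x. \tag{2}
$$

A path along which $\tau$ increases at unit speed is length-minimizing. So leaves are embedded. Distinct leaves are also disjoint, since switching leaves at a crossing would produce a minimizing path with a corner.

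Let $\alpha\subset\Sigma_0$ be a simple closed geodesic dual to the cover. Its lifts $\alpha_k=D^k\alpha_0$ cut $\Sigma$ into a chain of copies of $\Sigma_0\setminus\alpha$, and $\tau=kc+O(1)$ on $\alpha_k$.

The next lemma is an easy case of the sparseness of simple geodesics [BS]. We include a proof.

**Lemma 4.** *If $h:W\to\mathbb R$ is Lipschitz, then $h(W)$ has measure zero. In particular, taking $h=d(w,\cdot)$, each $w\in W$ has arbitrarily small clopen neighbourhoods in $W$.*

*Proof.* Let $R_k$ be the compact surface between $\alpha_{-k}$ and $\alpha_k$, so $|\chi(R_k)|=O(k)$. Each leaf contains an arc crossing $R_k$ from one boundary component to the other.

Cut $R_k$ along such arcs from $m$ distinct leaves. This raises the Euler characteristic by $m$ and creates $2m$ sides. Each disc piece has a positive even number of these sides. If no disc has exactly two, there are at most $m/2$ discs, so $\chi(R_k)+m\le m/2$. Thus among any $m>2|\chi(R_k)|$ leaves, two contain opposite sides of a rectangle whose other sides lie in $\alpha_{\pm k}$.

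Let $w,w'\in W$ be tangent to these two leaves, and lift the rectangle to $\mathbb H^2$. The lifted leaves are at distance $O(1)$ at both times $\pm kc$. By exponential convergence of geodesics, $d(w,a_sw')=O(e^{-kc})$ for some $s$. Then $|s|=|\tau(a_sw')-\tau(w)|=O(e^{-kc})$, so $d(w,w')\le Ce^{-kc}$ with $C$ independent of $k$.

It follows that $W$ is covered by $O(k)$ closed balls of radius $Ce^{-kc}$. So $h(W)$ has measure $O(ke^{-kc})$ for every $k$. ∎

For the rest of this section assume $(*)$.

### The key step

**Proposition 5.** *Let $F\subset X$ be closed and $N$-invariant. If $x\in F$ and $\beta(x)=\beta(y)=0$, then $y\in F$.*

*Proof.* For $k\ge0$, measure the distance to the closed $N$-invariant set $\sigma^kF$ in the directions transverse to $N$:
$$
h_k(z)=\min\Big(1,\ \inf\{|s|+|r|:\ a_su_rz\in\sigma^kF\}\Big),\qquad z\in X.
$$
This function vanishes exactly on $\sigma^kF$. By (2), $\sigma$ preserves $s$ and expands $r$, so
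$$
h_{k+1}(\sigma z)\ge h_k(z). \tag{3}
$$

The functions $h_k$ have a common Lipschitz constant. Indeed, $(p,s,r)\mapsto n_pa_su_r$ is a diffeomorphism onto an open subset of $G$. So for $|s|+|r|\le1$ and $g$ near the identity $e$, we can write
$$
a_su_rg^{-1}=n_pa_{s'}u_{r'},\qquad |s-s'|+|r-r'|\le C\,d(g,e),
$$
with $C$ an absolute constant. If $a_su_rz\in\sigma^kF$, then $N$-invariance gives $a_{s'}u_{r'}\,gz\in\sigma^kF$. Hence $h_k(gz)\le h_k(z)+C\,d(g,e)$.

By Arzelà–Ascoli and (1), there are $k_1<k_2<\cdots$ such that
$$
h_{k_j}\to h\ \text{ uniformly on }W,\qquad \sigma^{k_j}x\to x'\in W,\qquad \sigma^{k_j}y\to y'\in W.
$$
The function $h$ is Lipschitz and $h(x')=0$. By (3), $h(y')\ge h_0(y)$.

Suppose $y\notin F$, so $h_0(y)>0$. By Lemma 4 we can choose $\eta\in(0,h_0(y))$ outside the compact set $h(W)$. Then
$$
E=\{w\in W:h(w)>\eta\}
$$
is clopen, contains $y'$ and omits $x'$. By uniform convergence, $E=\{w\in W:h_{k_j}(w)>\eta\}$ for all large $j$. For such $j$, (3) gives $\sigma^{k_{j+1}-k_j}E\subset E$. This contradicts $(*)$. ∎

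Let $H$ be the closure of $\beta^{-1}(0)$. Proposition 5 and upper semicontinuity give
$$
\overline{Nx}=H\subset\{\beta\ge0\}\qquad\text{whenever }\beta(x)=0. \tag{4}
$$

### Filling the horoball

**Proposition 6.** $H=\{\beta\ge0\}$.

*Proof.* The set $\Delta=\{s:a_sH\subset H\}$ is a closed subsemigroup of $[0,\infty)$. It suffices to show that it has arbitrarily small positive elements. For then $\Delta=[0,\infty)$, and $H\supset a_s\beta^{-1}(0)=\beta^{-1}(s)$ for all $s\ge0$.

First we claim that if $w$ and $w'=n_pa_su_rw$ both lie in $W$, then $s\in\Delta$. By (2),
$$
a_s\,u_{e^{-kc}r}\,\sigma^{-k}w\ \in\ N\sigma^{-k}w'\ \subset\ H .
$$
Passing to a limit gives $a_sw''\in H$ for some $w''\in W$. By (4), $a_sH=\overline{Na_sw''}\subset H$, which proves the claim.

Now suppose that $0$ is isolated in $\Delta$. Let $g=n_pa_su_r$ be close to $e$ and carry a point of $W$ into $W$. By the claim $s=0$, so the upper left entry of $g$ is $1$. The same argument for $g^{-1}$ shows that the lower right entry of $g$ is $1$. Since $\det g=1$, an off-diagonal entry vanishes. Thus
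$$
g\text{ close to }e\ \text{ and }\ gW\cap W\neq\emptyset\quad\Longrightarrow\quad g\in N\cup U. \tag{5}
$$

We show that (5) contradicts $(*)$. The set $W$ is infinite, since otherwise a power of $\sigma$ would fix each of its points. By compactness there are $w\in W$ and $g\ne e$ close to $e$ with $gw\in W$. Assume $g\in N$. The case $g\in U$ is the same with $\sigma^{-1}$ in place of $\sigma$; taking complements shows that $\sigma^{-1}$ also satisfies $(*)$.

Let $E\ne W$ be a small clopen neighbourhood in $W$ of a limit point of $(\sigma^kw)_{k\ge0}$. Fix a large $k$ with $v=\sigma^kw\in E$. By (2), $n_pv=\sigma^k(gw)\in W$ for some small $p\ne0$.

By (5), each point of $E$ is $n_qv$ or $u_rv$ with $q$ or $r$ small. The second form is impossible for $r\neq0$, because $n_pu_{-r}\notin N\cup U$ carries $u_rv$ to $n_pv$. So $E$ lies in a short arc of $Nv$, and $\operatorname{diam}\sigma^mE\to0$ by (2).

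But $\sigma^mv\in E$ for arbitrarily large $m$, and $E$ has positive distance from $W\setminus E$. Hence $\sigma^mE\subset E$ for some $m\ge1$, contradicting $(*)$. ∎

### Conclusion

If $\beta(x)$ is finite, apply (4) and Proposition 6 to $a_{-\beta(x)}x$. This gives $\overline{Nx}=\mathcal H_+(x)$.

Replacing $(\tau,D)$ by $(-\tau,D^{-1})$ replaces $\beta$ by $\bar\beta$. Reversal of tangent vectors identifies the new system with $(W,\sigma^{-1})$, so $(*)$ still holds. Hence $\overline{Nx}=\mathcal H_-(x)$ if $\bar\beta(x)$ is finite.

It remains to prove the following statement, which needs only $W\neq\emptyset$:
$$
\text{if }Nx\text{ is not dense, then }\beta(x)\text{ or }\bar\beta(x)\text{ is finite.} \tag{6}
$$
The level sets of $\tau$ have uniformly bounded diameter, and a leaf passes through all of them. So $d(x,y)\le|\tau(x)-\tau(y)|+C$ on $X$. If $Nx$ is not dense, the Eberlein–Dal'bo theorem therefore gives $|\tau(a_tx)|\ge t-C'$ for $t\ge0$. By continuity $\tau(a_tx)$ eventually has constant sign, and (6) follows. This proves Theorem 2. ∎

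## 3. Proof of Theorem 1

We first recall what the hypothesis means [FLM1, §5.4]. Let $T:I\to I$ be the interval exchange. Glue the horizontal sides of $[0,c]\times I$ by translation, and glue $(c,p)$ to $(0,Tp)$. This gives a closed surface with an oriented horizontal foliation and a map to $\mathbb R/c\mathbb Z$, which determines the cover.

For a hyperbolic metric on this surface, each nonsingular horizontal line straightens to a geodesic, which depends continuously on the line. The closure of these geodesics is a lamination $\lambda_0$. It has no closed leaf when the foliation is minimal. These are the standard properties of straightening [Le].

The surfaces in Theorem 1 carry a hyperbolic metric and a 1-Lipschitz map to $\mathbb R/c\mathbb Z$ in the given homotopy class. This map is an orientation-preserving local isometry on each leaf of $\lambda_0$, and its local Lipschitz constant is less than 1 off $\lambda_0$. The ruler $\tau$ is its lift. So the leaves in our sense are exactly the lifts of the leaves of $\lambda_0$.

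We verify $(*)$. Since $\lambda_0$ has no closed leaf, $\sigma$ has no fixed point in $W$. So the nonempty set $W$ has at least two points.

Fix a lift of the rectangle to $\Sigma$, and let $L_p$ be the horizontal line through its point $(0,p)$. For $p$ in a $T$-invariant set $I'$ with countable complement, $L_p$ is nonsingular. Let $\iota(p)\in W$ be the vector tangent to its straightening. The map $\iota:I'\to W$ is continuous and has dense image. Since $D^{-1}L_p=L_{Tp}$, we have $\iota\circ T=\sigma\circ\iota$.

Suppose $E\subset W$ is nonempty, proper and clopen, with $\sigma^mE\subset E$. Then $\iota^{-1}E$ and its complement are nonempty and open in $I'$, so both have positive Lebesgue measure. Also $T^m(\iota^{-1}E)\subset\iota^{-1}E$. This is impossible, because every power of a weakly mixing transformation is ergodic.

Thus $(*)$ holds, and Theorem 1 follows from Theorem 2. ∎

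## 4. Proof of Theorem 3

We start from a surface with a single leaf, the example of [FLM1, §5.6], and twist until that leaf is about to stop being minimizing. The limit in Step 5 is in the spirit of Thurston's semicontinuity of stretch laminations [Th].

**Step 1. Every cover has a ruler with a leaf.** Fix $o\in\Sigma$. By subadditivity we may define
$$
c=\lim_{k\to\infty}\frac{d(o,D^ko)}k=\inf_{k\ge1}\frac{d(o,D^ko)}k\ \ge\ d(\alpha_0,\alpha_1)>0 .
$$
Then $\tau(q)=\inf_{k\in\mathbb Z}\big(d(q,D^ko)+kc\big)$ is finite. It is a ruler of period $c$ with $\tau(o)=0$.

A shortest path from $o$ to $D^ko$ has length $kc+o(k)$, and $\tau$ gains $kc$ along it. So these paths contain longer and longer subsegments on which length minus gain tends to $0$. Translate their midpoints into a compact set by powers of $D$. A limit of the translated segments is a leaf.

**Step 2. The family of metrics.** Let $\alpha\subset S_0$ be a simple closed curve dual to the cover, and let $Y\subset S_0$ be a one-holed torus containing it. Choose a hyperbolic metric in which $\alpha$ is a geodesic of length 1 and $\partial Y$ is a very short geodesic.

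The pair of pants $Y\setminus\alpha$ has a unique simple common perpendicular between its two copies of $\alpha$. Call it the *seam*, and let $\ell$ be its length. As $\partial Y$ shrinks, $\ell$ stays bounded. By the collar lemma we may therefore assume $d(\alpha,\partial Y)>\ell+1$. (See [Bu, Chapters 3–4] for these facts.) Choose the gluing along $\alpha$ so that the seam closes up to a geodesic $b$.

Now twist by $\xi\in\mathbb R$ along $\alpha$, and realize these structures by a smooth family of metrics on $S_0$. We keep the name $b$ for the geodesic representative in each metric. Its preimage $\tilde b$ in the cover is a single geodesic. For every $\xi$:

- **(a)** The lifted seam is the unique shortest path from $\alpha_k$ to $\alpha_{k+1}$. Indeed, a shortest path is too short to reach a lift of $\partial Y$, so it is a simple common perpendicular in the pair of pants.
- **(b)** Each point of $\alpha_k$ is within $\ell+1$ of each point of $\alpha_{k+1}$. A leaf of any ruler is minimizing and meets every $\alpha_k$, so it stays within $\ell+1$ of $\bigcup_k\alpha_k$. Hence it projects into the interior of $Y$.

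Let $c(\xi)$ be the constant of Step 1 and $L(\xi)$ the length of $b$. Both are continuous, and $c\le L$. By (a), $c(0)=L(0)=\ell$. By (b), $c\le\ell+1$, whereas $L(\xi)\to\infty$ as $\xi\to\infty$. So there is a largest $\xi_0\ge0$ such that $c=L$ on $[0,\xi_0]$.

**Step 3. The leaves for $\xi\in[0,\xi_0]$.** Take any ruler of period $c(\xi)=L(\xi)$. Then $\tilde b$ is a leaf, and its vector $w_0\in W$ is fixed by $\sigma$.

The leaves are disjoint and permuted by $D$, so by (b) they project to a geodesic lamination in the interior of $Y$. Such a lamination consists of finitely many minimal sublaminations and isolated leaves spiralling onto them [CEG, §4.2]. The interior of the pair of pants $Y\setminus b$ contains no minimal lamination. So every other leaf spirals onto $b$ at both ends:
$$
\sigma^kw\to w_0\quad\text{as }k\to\pm\infty,\qquad\text{for all }w\in W. \tag{7}
$$

In the local coordinates $n_pa_su_rw_0$, the map $\sigma$ is the linear map given by (2). So (7) implies $W\subset Nw_0\cap Uw_0$. Conversely, if $z\in Nw_0\cap Uw_0$, the monotone function $\tau(a_tz)-t$ tends to $0$ at both ends, so $z\in W$. Hence $W=Nw_0\cap Uw_0$.

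No nontrivial element of $N$ or $U$ fixes a point of $X$, since $\Gamma$ has no parabolics. Therefore $W\neq\{w_0\}$ if and only if some element of $NU\setminus\{e\}$ fixes $w_0$.

The set $NU$ consists of the matrices with upper left entry $\pm1$. Write the holonomy in a frame tangent to $\tilde b$, so that $b$ is diagonal and $\pi_1S$ maps onto the stabilizer of $w_0$. For $\gamma\in\pi_1S$, let $f_\gamma(\xi)$ be the square of the upper left entry of its image. This is unchanged by sliding the frame along $\tilde b$, so it is defined for all $\xi$ without reference to a ruler. It is real-analytic, because the holonomy and the eigenlines of $b$ depend analytically on the twist. We have shown
$$
W\ne\{w_0\}\iff f_\gamma(\xi)=1\ \text{ for some }\gamma\in\pi_1S\setminus\{1\}. \tag{8}
$$

**Step 4. $W=\{w_0\}$ for $\xi=0$ and for all but countably many $\xi\in[0,\xi_0]$.** For $\xi=0$, use the ruler equal to $k\ell+\min(\ell,d(\cdot,\alpha_k))$ between $\alpha_k$ and $\alpha_{k+1}$. Each of its leaves meets $\alpha_k$ at time $k\ell$, so by (a) it is $\tilde b$.

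By (8), $f_\gamma(0)\neq1$ for every $\gamma\ne1$. By analyticity each equation $f_\gamma(\xi)=1$ has at most countably many solutions. Now apply (8) again.

**Step 5. Condition $(*)$ holds at $\xi_0$, and $\xi_0>0$.** Choose $\xi_j\searrow\xi_0$ with $c(\xi_j)<L(\xi_j)$, and let $\tau_j$ be the rulers of Step 1. Each has a leaf. This leaf is not $\tilde b$, because $c(\xi_j)<L(\xi_j)$.

The only complete geodesic in a collar of $b$ is $b$ itself. So the leaf has a point at distance at least $\varepsilon$ from $\tilde b$, with $\varepsilon>0$ independent of $j$. Translate these points into a compact set by powers of $D$. A subsequential limit of the rulers and leaves gives a ruler of period $c(\xi_0)$ with a leaf other than $\tilde b$. For this ruler $W\ne\{w_0\}$, so $\xi_0>0$ by Step 4 and (8).

Suppose $E\subset W$ is nonempty and clopen, with $\sigma^mE\subset E$. By (7), $w_0\in E$. The closed set $W\setminus E$ is mapped into itself by $\sigma^{-m}$. If it were nonempty, (7) would put $w_0$ in it too. So $E=W$, and $(*)$ holds.

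**Step 6. The orbit closures differ.** At $\xi_0$, Theorem 2 shows that every non-dense orbit closure is a uniform horoball. With each point $y$ it contains all $n_pa_sy$ with $s\ge0$. So every nonempty relatively open subset of it contains an embedded 2-disc.

By Steps 4 and 5 there are $\xi<\xi_0$, arbitrarily close to $\xi_0$, with $W=\{w_0\}$. Fix one, and let $Nx$ be non-dense. By (6), symmetry and the geodesic flow, we may assume $\beta(x)=0$. By (1), $\sigma^kx\to w_0$, so $Nx=Nw_0$.

Suppose $z_j\in Nw_0$ tend to $w_0$, and let $k_j\ge0$ be arbitrary. For each $t$, monotonicity gives
$$
0\le\tau(a_t\sigma^{k_j}z_j)-t\le\tau(a_tz_j)-t\longrightarrow0 .
$$
Since $\tau$ is proper and $W=\{w_0\}$, it follows that $\sigma^{k_j}z_j\to w_0$.

Consequently $w_0$ has an open neighbourhood $B$ such that the forward $\sigma$-orbit of each $z\in B\cap Nw_0$ stays in a small coordinate box around $w_0$. Write $z=n_pa_su_rw_0$ in that box. Then $r=0$ by (2), and so $s=\beta(z)=0$.

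Thus $B\cap Nx$ lies in a compact arc, and so does $B\cap\overline{Nx}$. This nonempty relatively open subset of $\overline{Nx}$ contains no 2-disc. Hence no non-dense orbit closure at $\xi$ is homeomorphic to one at $\xi_0$. ∎
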